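\documentclass[aip,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Efimov-DNA on a cubic lattice: re-entrant binding and exact multi-critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the phase diagram of the three-stranded DNA model of Bhattacharjee and Foster, in which one random walk of type A and two of type B attract through native contacts. Direct melting of the triplex is first order along its whole boundary, and Efimov-DNA exists even without B-B attraction. The binding of the third strand is re-entrant: strengthening the duplex can first capture this strand and then release it. At the multi-critical point we derive an equation for the free energy in both couplings. The two triplex boundaries meet tangentially, with $\Delta^2\ln|\Delta|$ singularities whose amplitudes are in the ratio 2. We also obtain the partition function asymptotics and the limiting contact distributions on every transition line. Several conclusions drawn from simulations are corrected.
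\end{abstract}
\maketitle

\section{Introduction}

Three quantum particles can bind when no two of them can, and their levels become infinite in number when the pairs are on the verge of binding. This is the Efimov effect\cite{efimov}. Its thermal counterpart, Efimov-DNA, is a triplex which survives above the melting temperature of the duplex\cite{maji}. Bhattacharjee and Foster\cite{bf} simulated a lattice model of this state. They found unbound, two-bound and three-bound phases, but left the order of triplex melting and the multi-critical exponents undetermined. We settle these questions here.

The model has one chain of type {\bf A} and two of type {\bf B}. They are independent $N$-step simple random walks on $\mathbb Z^3$ with a common origin. Two chains are in contact when they occupy the same site at the same step $1,\dots,N$. With $n_1$ the total number of {\bf A}-{\bf B} contacts and $n_2$ the number of {\bf B}-{\bf B} contacts, we set
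\begin{equation}
Z_N=\mathbb E\,e^{\ve_1n_1+\ve_2n_2},\qquad F(\ve_1,\ve_2)=\lim_{N\to\infty}N^{-1}\ln Z_N,\qquad \ve_1,\ve_2\ge0 .
\end{equation}
This is the partition function of Ref.~\onlinecite{bf} divided by $6^{3N}$. The corresponding two-chain free energy $f(\ve)$ becomes positive\cite{causo} above $\ve_c=-\ln(1-1/G)\approx1.077$. Here $G(x)$ is the Green function of the walk, and $G=G(0)=1.516386\ldots$ is Watson's integral\cite{watson}.

We show that the three-bound phase is a region $\ve_1>b(\ve_2)$, and prove the following.
\begin{enumerate}
\item $b(0)<\ve_c$, and the transition at $b(\ve_2)$ is first order for every $0\le\ve_2<\ve_c$.
\item $b(\ve_2)$ approaches $\ve_c/2$ from \emph{below} as $\ve_2\to\infty$, which makes the boundary re-entrant [Eq.~\eqref{reent}].
\item Near the multi-critical point $F$ obeys the two-variable Eq.~\eqref{eos}, which fixes the singular shape of the boundary [Eq.~\eqref{shape}].
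\item $Z_N$ and the contact numbers obey the laws in Table~\ref{tab}.
\end{enumerate}

First-order triplex melting was predicted by renormalisation group methods\cite{maji,pal}. For quantum particles, the Efimov effect is a theorem in the continuum\cite{yafaev} and on the lattice\cite{alm}, and Ref.~\onlinecite{goy} gives bounds on the binding domain in the plane of two couplings. The closest rigorous work is that of Klaus and Simon\cite{ks} and Gridnev\cite{gridnev}. As one coupling is varied by $\Delta$ in the continuum, the trimer binding energy vanishes as $\Delta$, $\Delta/|\ln\Delta|$ or $\Delta^2$, according as the remaining pair is unbound, critical or bound (Theorem 2 of Ref.~\onlinecite{gridnev}). We recover lattice versions of these three laws along the way. To our knowledge, the re-entrance, the two-variable multi-critical equation and the three-chain contact laws are new.

\section{Connection between the DNA model and the three-body problem}

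We reduce the transfer operator to an operator in one coordinate. The method is the Birman-Schwinger principle, combined with the contact reduction of Skorniakov and Ter-Martirosian\cite{stm}. Below, $c$ and $C$ denote positive constants which may change from line to line.

\subsection{The pair function}

The difference of two walks lives on the even sublattice $\mathbb L$. We identify the dual torus of $\mathbb L$ with its Brillouin zone, with normalised measure $dp=d^3p/4\pi^3$. Put
\[
\lambda(p)=\tfrac13\textstyle\sum_i\cos p_i,\qquad \Lambda(p,q)=\lambda(p)\lambda(q)\lambda(p+q).
\]
Then $|\Lambda|\le e^{-c(p^2+q^2)}$ and $\Lambda=1-(p^2+q^2+p\cdot q)/3+O(p^4+q^4)$. For bounded $s\ge0$, write $z=e^{-s}$ and $\br p=(s+p^2)^{1/2}$. The kernel $X_s(p,q)=1/(1-z\Lambda(p,q))$ satisfies
\[
0<X_s\le C(\br p+|q|)^{-2},\qquad |\partial_sX_s|\le C(\br p+|q|)^{-4}.
\]
We repeatedly use
\begin{equation}\label{int}
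\int dq\,|q|^{-a}(m+|q|)^{-a'}\le Cm^{3-a-a'}\qquad(a<3<a+a').
\end{equation}
For example, it gives the $L^2$ bound $\|X_s(p,\cdot)\|\le C\br p^{-1/2}$.

If $r_n$ is the $n$-step distribution of the walk, the pair function is
\[
g(s,p)=\int dq\,X_s(p,q)=\sum_{n\ge0}z^ng_n(p),\qquad g_n(p)=\lambda(p)^n\sum_xr_n(x)^2\cos(p\cdot x).
\]
Clearly $|g_n(p)|\le|\lambda(p)|^ng_n(0)$. For $n\ge1$ and $\kappa=3\sqrt3/2\pi$, we also have
\begin{gather}
g_n(p)=\frac{\kappa}{2\sqrt\pi}\,n^{-3/2}\big[e^{-np^2/4}+O(n^{-1}e^{-cnp^2})\big],\label{llt}\\
0\le g_n(0)-g_n(p)=\sum_{x,y}r_n(x)^2r_n(y)[1-\cos p\cdot(x-y)]\le Cn^{-1/2}p^2.\label{diff}
\end{gather}
Equation~\eqref{llt} is Laplace's method applied to $\int dq\,\Lambda^n$, and Eq.~\eqref{diff} uses $r_n\le Cn^{-3/2}$. Summing over $n$, and writing $\gamma(s,p)=G-g(s,p)$, we find
\begin{equation}\label{gam}
\begin{gathered}
g(s,0)-g(s,p)\ge c\,p^2/\br p,\qquad \gamma(0,p)=\tfrac12\kappa|p|+O(|p|^{3/2}),\\
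\partial_s\gamma=\tfrac12\kappa(s+p^2/4)^{-1/2}+O(1),\qquad|\partial_s^2\gamma|\le C\br p^{-3}.
\end{gathered}
\end{equation}
For the second relation, Eq.~\eqref{diff} controls the error when $n<1/|p|$, and Eq.~\eqref{llt} controls it otherwise.

Let $w_i=1-e^{-\ve_i}$. For $\ve_2>\ve_c$, the two-chain free energy $f=f(\ve_2)$ solves $w_2g(f,0)=1$. For $s\ge f(\ve_2)$ define the pair amplitude $t(s,p)=w_2/(1-w_2g(s,p))$. Equation~\eqref{gam} gives
\begin{equation}\label{tb}
0\le t\le C\br p/p^2,\qquad\text{and}\qquad t\le C/\br p\quad\text{if }s\ge2f(\ve_2).
\end{equation}
The second bound uses in addition $1/w_2-g(s,0)\ge g(s/2,0)-g(s,0)\ge c\sqrt s$.

\subsection{Reduction to one coordinate}

Let $(x_1,x_2)\in\mathbb L^2$ be the positions of the {\bf B} chains relative to {\bf A}. Their one-step operator $P$ has symbol $\Lambda$. Put
\[
V_2=\ve_2\mathbf 1_{x_1=x_2},\qquad V=V_2+\ve_1(\mathbf 1_{x_1=0}+\mathbf 1_{x_2=0}),\qquad T=e^{V/2}Pe^{V/2}.
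\]
The matrix $T$ is symmetric, non-negative, irreducible and aperiodic, so $T^N(0,0)^{1/N}\to\|T\|$. Since $cT^N(0,0)\le Z_N\le CN^3\|T\|^N$, we have $F=\ln\|T\|$. We may restrict to functions symmetric in $x_1,x_2$. Thus $s>F$ exactly when $M=e^{-V}-zP$ is positive and invertible.

Write $M=M_2-W$, where $M_2=e^{-V_2}-zP$. For $\ve_1>0$, on symmetric functions, $W=\frac12JYJ^*$. Here $J:\ell^2(\mathbb L)\to\ell^2(\mathbb L^2)$ and the multiplication operator $Y$ are given by
\begin{gather*}
(J\chi)(x_1,x_2)=\mathbf 1_{x_1=0}\,\chi(x_2)+\mathbf 1_{x_2=0}\,\chi(x_1),\\
Y(x)=w_1\quad(x\ne0),\qquad Y(0)=\tfrac12e^{-\ve_2}(1-e^{-2\ve_1}).
\end{gather*}

We parametrise each of the three contact planes by the position of the third chain relative to the pair. In Fourier space, $R=(1-zP)^{-1}$ acts from a plane to itself as multiplication by $g$. Between different planes it acts as the integral operator $X$ with kernel $X_s$. If $J_3$ embeds the plane $x_1=x_2$, then $M_2^{-1}=R+RJ_3tJ_3^*R$ for $s>f(\ve_2)$. Hence $\frac12J^*M_2^{-1}J=g+X+2XtX$. Define
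\begin{equation}\label{K}
K=Y^{-1}-g-X-2XtX,\qquad\beta(\ve_1,\ve_2,s)=\min\operatorname{spec}K .
\end{equation}
The Birman-Schwinger principle now gives
\begin{equation}\label{bs}
s>F\iff\beta>0\qquad\text{for }s>f(\ve_2).
\end{equation}

The operator $X$ is Hilbert-Schmidt, and $XtX$ is trace class, since $t\,\|X_s(p,\cdot)\|^2\le C/p^2$. By dominated convergence, $K$ is norm continuous up to and including $s=f(\ve_2)$. We work in the domain
\[
\Omega=\{\ve_1>0,\ \ve_2\ge0,\ s\ge f(\ve_2),\ w_1g(s,0)<1\},
\]
where the essential spectrum of $K$ lies above $1/w_1-g(s,0)>0$.

In real space, each entry of $g+X+2XtX$ is a non-zero power series in $z$ with non-negative coefficients. By the Perron-Frobenius theorem\cite{rs}, whenever $\beta$ is near zero it is a simple isolated eigenvalue, with an even, strictly positive eigenvector. It then decreases strictly with $\ve_1$ and increases strictly with $s$.

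\subsection{Estimates near a transition}

Let $e_0$ be the unit vector at the origin, so that $Y^{-1}=1/w_1+y_0e_0e_0^*$ for a scalar $y_0$. If $K\chi=\alpha e_0$, then
\begin{equation}\label{pt}
[1/w_1-g(s,q)]\hat\chi(q)=\alpha-y_0\chi(0)+(X\chi)(q)+2(XtX\chi)(q).
\end{equation}
Suppose that $\|\chi\|$ and $\alpha$ are bounded, and that the parameters lie in a compact part of $\Omega$ with $s\ge2f(\ve_2)$. Cauchy-Schwarz gives $|X\chi(p)|\le C\br p^{-1/2}$. Equations~\eqref{int} and \eqref{tb} then give, in turn,
\begin{equation}\label{reg}
|\hat\chi(q)|\le C\br q^{-1/2},\qquad|X\chi(p)|\le C.
\end{equation}

Now let $\psi$ be the normalised positive null vector of $K$ at a point with $\beta=s=0$. Put $h_s=X_s\psi$ and $h=h_0$. We have $|\hat\psi(q)|\le C|q|^{-1/2}$ and
\[
|X_0(p,q)-X_0(0,q)|\le \frac{C|p|}{q^2(|p|+|q|)}.
\]
Therefore $h_s$ is bounded, and Eq.~\eqref{int} yields
\begin{equation}\label{h}
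|h(p)-h(0)|\le C|p|^{1/2},\qquad|\partial_sh_s|+|h_s-h|/s\le C\br p^{-3/2}.
\end{equation}
Moreover $h(0)=\sum_xG(x)\psi(x)>0$.

Move the couplings by $(\Delta_1,\Delta_2)$, and $s$ away from zero. Temple's inequality\cite{rs} gives
\begin{equation}\label{temple}
\beta=(\psi,K\psi)+O(\|K\psi\|^2).
\end{equation}
By Eqs.~\eqref{gam} and \eqref{h}, the changes in $g$ and $X$ contribute $O(s)$ to $(\psi,K\psi)$ and $O(s^{3/4})$ to $\|K\psi\|$. Let $t_*\le C/|p|$ be the unperturbed amplitude. Since $\|(X_s-X_0)(p,\cdot)\|\le Cs|p|^{-1/2}\br p^{-2}$, Minkowski's inequality gives $\|(X_s-X_0)t_*h\|\le Cs^{3/4}$. Thus
\begin{equation}\label{res}
\|K\psi\|\le C\Big(|\Delta_1|+|\Delta_2|+s^{3/4}+\int dp\,|p|^{-1/2}|th_s-t_*h|\Big).
\end{equation}

\section{Phase Diagram}

Define $b(\ve_2)=\sup\{\ve_1:F(\ve_1,\ve_2)=f(\ve_2)\}$. The function $F$ is convex, continuous and non-decreasing, so $F=f(\ve_2)$ exactly for $\ve_1\le b(\ve_2)$. We first prove that
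\begin{equation}\label{bb}
0<b(\ve_2)<\max(\ve_c,\ve_2),\qquad \ve_c/2\le b(0)<\ve_c.
\end{equation}

Positivity follows from Eq.~\eqref{bs}, because $Y^{-1}\to\infty$ as $\ve_1\to0$. When $\ve_2=0$, the {\bf B} chains are independent given {\bf A}, and Jensen's inequality gives
\begin{equation}\label{jen}
2f(\ve_1)\le F(\ve_1,0)\le f(2\ve_1).
\end{equation}
The upper bound gives $b(0)\ge\ve_c/2$. The lower bound gives $F(\ve,\ve)>f(\ve)$ for $\ve>\ve_c$, so $b(\ve_2)<\ve_2$ in that range. For $\ve_2\le\ve_c$ we have $b(\ve_2)\le b(0)$, and it remains to show that $b(0)<\ve_c$.

This is the Efimov mechanism with two critical pairs\cite{yafaev}. At $(\ve_1,\ve_2,s)=(\ve_c,0,0)$ we have $K=\gamma(0,\cdot)+y_0e_0e_0^*-X$. Take $\hat\chi(q)=|q|^{-2}\mathbf 1_{\ell<|q|<1}$, which stays bounded in $L^1$ as $\ell\to0$. On its support, $X_0=3/(p^2+q^2+p\cdot q)+O(1)$. By convexity, the angular average of this fraction is at least $3/(p^2+q^2)$. Hence
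\[
(\chi,K\chi)\le\Big(\frac{3\sqrt3}{4\pi^3}-\frac3{2\pi^3}\Big)\ln\frac1\ell+O(1),
\]
which is negative for small $\ell$. It remains negative for slightly smaller $\ve_1$ and small $s>0$. Equation~\eqref{bs} then completes the proof of Eq.~\eqref{bb}.

It follows that $(b(\ve_2),\ve_2,f(\ve_2))\in\Omega$. By Eq.~\eqref{bs} and monotonicity, $b(\ve_2)$ is the unique zero of $\beta(\,\cdot\,,\ve_2,f(\ve_2))$, so $b$ is continuous.

For $\ve_1>b(\ve_2)$, Eq.~\eqref{jen} shows that $F>\max(f(\ve_1),f(\ve_2))$. In particular there is no phase with only an {\bf A}-{\bf B} pair bound. In this three-bound region $F$ is the simple root of $\beta=0$ in the interior of the range of $s$, and is therefore analytic. The multi-critical point is $(b_*,\ve_c)$, where $b_*=b(\ve_c)$.

\subsection{Unbound/Two-bound boundary}

As $F=f(\ve_2)$ throughout $\ve_1\le b(\ve_2)$, this boundary is exactly the segment $\ve_2=\ve_c$, $\ve_1\le b_*$. Put
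\[
k=G(G-1)/\kappa\approx0.947 .
\]
For $\ve_2=\ve_c+\Delta_2$, Eq.~\eqref{gam} gives
\begin{equation}\label{f}
\delta\equiv G-1/w_2=\kappa k\Delta_2+O(\Delta_2^2),\qquad f=k^2\Delta_2^2+O(\Delta_2^3)\quad(\Delta_2>0).
\end{equation}

\subsection{Two-bound/Three-bound boundary}

Fix $\ve_2>\ve_c$ and put $s=f+\sigma$, with $f=f(\ve_2)>0$. The kernel $X_s$ and the function $g$ are now smooth. By cubic symmetry and Eq.~\eqref{gam}, $1/t=c_1\sigma+c_2p^2+O(\sigma^2+p^4)$ with $c_1,c_2>0$, and $1/t\ge c(\sigma+p^2)$ everywhere.

Rescale $p$ by $\sqrt\sigma$. Dominated convergence shows that $\sigma^{-1/2}X[t(f,\cdot)-t(s,\cdot)]X$ converges in norm to a positive multiple of the projection on $X_f(0,\cdot)$. This vector has positive overlap with the null vector $\psi$, and all other changes in $K$ due to $\sigma$ are $O(\sigma)$. Hence, for $\ve_1=b+\Delta_1$,
\begin{equation}\label{second}
\beta=a_0\sqrt\sigma-a_1\Delta_1+o(\sqrt\sigma+|\Delta_1|),\qquad a_0,a_1>0.
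\end{equation}
The transition is continuous, with $F-f\sim(a_1\Delta_1/a_0)^2$ for $\Delta_1\downarrow0$.

The shape of this boundary is less expected. We shall prove that, as $\ve_2\to\infty$,
\begin{equation}\label{reent}
\begin{gathered}
b(\ve_2)=\frac{\ve_c}2-c_\infty e^{-\ve_2}+O(e^{-2\ve_2}),\\
c_\infty=\frac{I+(G-1)\big[3(G-1)(e^{\ve_c/2}-1)-1\big]}{2G(G-1)}>0,
\end{gathered}
\end{equation}
where $I=\int dp\,\lambda^2|\nabla\lambda|^2/\omega^2$ and $\omega=1-\lambda^2$.

Set $s=f(\ve_2)$, so that $z\to0$, and keep $\ve_1$ near $\ve_c/2$. The two-step distribution equals $\frac16$, $\frac1{18}$ and $\frac1{36}$ at sites of type $(0,0,0)$, $(1,1,0)$ and $(2,0,0)$. This gives
\[
g_1=\lambda^2/6,\qquad g_2=\lambda^2(1+4\lambda^2+2|\nabla\lambda|^2)/72 .
\]
Now $1/w_2=g(s,0)$ and $1/t=g(s,0)-g(s,p)$. Using Eq.~\eqref{diff} for the higher terms, we get
\[
e^{\ve_2}=\frac6z-\frac32+O(z),\qquad t=\frac6{z\omega}-\frac{5+4\lambda^2}{2\omega}+\frac{\lambda^2|\nabla\lambda|^2}{\omega^2}+O\Big(\frac z\omega\Big).
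\]
Since $\int dp/\omega=G$ and $Xe_0=g=1+z\lambda^2/6+O(z^2)$, it follows that
\[
(e_0,XtXe_0)=\int dp\,tg^2=\frac{6G}z-\frac{5G}2+I+O(z).
\]

Split $K$ into blocks along $e_0$ and its orthogonal complement. We use $X_s=1+z\Lambda+O(z^2)$ and the identity $\int dp\,\Lambda(p,q)/\omega(p)=(G-1)\lambda(q)^2$, which follows from cubic symmetry. With $v=1-e^{-2\ve_1}$, the blocks are
\begin{align*}
K_{00}&=2\big[e^{\ve_2}(1/v-G)+G-1-I\big]+O(z),\\
K_{\perp0}&=-12(G-1)(\lambda^2-\tfrac16)+O(z),\\
K_{\perp\perp}&=(e^{\ve_1}-1)^{-1}+O(z).
\end{align*}
The last block is positive, so $\beta$ has the sign of the Schur complement. As $\|\lambda^2-\frac16\|^2=\frac1{24}$, half of this complement is
\[
e^{\ve_2}(1/v-G)-I-(G-1)\big[3(G-1)(e^{\ve_1}-1)-1\big]+O(z).
\]
The function $1/v-G$ vanishes at $\ve_1=\ve_c/2$ with slope $-2G(G-1)$. Solving for the zero gives the expansion in Eq.~\eqref{reent}.

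The sign of $c_\infty$ needs only $I\ge0$ and $1.51<G<1.52$. Indeed $e^{\ve_c}=G/(G-1)$, so $3(G-1)(e^{\ve_c/2}-1)>1.08$. For its value, integration by parts gives $I=\frac13G(1,1,0)+\frac16G(2,0,0)$. The known values\cite{gb} $0.33115$ and $0.25734$ then yield $c_\infty\approx0.133$.

Together with $b(0)\ge\ve_c/2$, Eq.~\eqref{reent} proves re-entrance. For every $\ve_1$ slightly below $\ve_c/2$, the {\bf A} chain is free at $\ve_2=0$, bound at some intermediate $\ve_2$, and free again for all sufficiently large $\ve_2$.

This can be understood as a competition. A bubble offers {\bf A} single contacts in place of double ones, which hinders binding. It also slows the duplex, which helps: the mean square displacement across the shortest bubble is $8/9$, against $2$ for two closed steps. The second effect is the larger.

\subsection{Unbound/Three-bound boundary}

Take a boundary point with $0\le\ve_2<\ve_c$. Near it $t$ is bounded, and $|t-t_*|\le C(|\Delta_2|+s/|p|)$. Equations~\eqref{h} and \eqref{res} give $\|K\psi\|=O(|\Delta_1|+|\Delta_2|+s^{3/4})$. By Eq.~\eqref{temple},
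\begin{equation}\label{first}
\beta=a_0s-a_1\Delta_1-a_2\Delta_2+o(s+|\Delta_1|+|\Delta_2|),
\end{equation}
where $a_i=-(\psi,\partial_{\ve_i}K\psi)$ for $i=1,2$, and
\begin{equation}\label{a0}
a_0=\int dp\,\big[\hat\psi^2\partial_s\gamma-\hat\psi\,\partial_sh_s-4th\,\partial_sh_s+2t^2h^2\partial_s\gamma\big]_{s=0}.
\end{equation}
Differentiation under the integral is justified because the integrand is $O(p^{-2})$, uniformly in $s$.

All three coefficients are positive. For $a_1$ this is immediate. For $a_0$ it holds because $(\psi,(g+X+2XtX)\psi)$ is a non-constant series in $z$ with non-negative coefficients. For $a_2$, let $E$ multiply the value at the origin by $e^{\ve_2/2}$, and let $T_2=e^{V_2/2}Pe^{V_2/2}$. Then $K=EK'E$, where
\[
K'=(EYE)^{-1}-\tfrac12J^*(1-zT_2)^{-1}J .
\]
The first term does not depend on $\ve_2$, while the entries of $(1-zT_2)^{-1}$ have positive derivatives. As $K\psi=0$, we get $a_2=-(E\psi,\partial_{\ve_2}K'E\psi)>0$.

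Setting $\beta=0$ gives, on the three-bound side,
\begin{equation}
F=\rho_1\Delta_1+\rho_2\Delta_2+o(|\Delta_1|+|\Delta_2|),\qquad\rho_i=a_i/a_0>0.
\end{equation}
The transition is therefore first order, and both contact densities jump, even at $\ve_2=0$. Also $b'=-a_2/a_1<0$ on this line. Convexity of $F$ makes $b$ concave on $[0,\ve_c]$.

\subsection{The multi-critical point}

Write $(\ve_1,\ve_2)=(b_*+\Delta_1,\ve_c+\Delta_2)$. We shall prove that there are constants $\rho,\tau>0$ such that, in the three-bound phase and on its boundary,
\begin{equation}\label{eos}
\rho\,(\Delta_1+\tau\Delta_2)=\tfrac12\big(F-2k^2\Delta_2^2\big)\ln\frac1{F+\Delta_2^2}+O(\Delta_1^2+\Delta_2^2+F).
\end{equation}

Let $s\ge f(\ve_2)$ and $m=(s+\Delta_2^2)^{1/2}$. Here $t_*=1/\gamma(0,p)$ and $t=1/(\gamma(s,p)-\delta)$. We split momenta at $|p|=C_0m$, with $C_0$ large and fixed.

For $|p|\le C_0m$, Eq.~\eqref{tb} bounds each of $t$, $t_*$ and $|\delta|t_*^2$ by $Cm/p^2$. Their integrals over this region are $O(m^2)$.

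For $|p|>C_0m$, the difference
\[
d=1/t-1/t_*=s\,\partial_s\gamma(0,p)-\delta+O(s^2|p|^{-3})
\]
is $O(m)$, and so is smaller than $1/(2t_*)$ in modulus. Hence $|t-t_*|\le Cm/p^2$. Expanding $t=t_*-dt_*^2+d^2t_*^3+O(m^3p^{-4})$ and using Eq.~\eqref{gam}, we obtain
\begin{equation}\label{texp}
t-t_*-\delta t_*^2=\frac4{\kappa|p|^3}\Big(\frac{2\delta^2}{\kappa^2}-s\Big)+O\big(m^2|p|^{-5/2}+m^3p^{-4}\big).
\end{equation}

These bounds and Eq.~\eqref{h} make the integral in Eq.~\eqref{res} $O(m)$. The error in Eq.~\eqref{temple} is then $O(\Delta_1^2+m^2)$.

The singular part of $(\psi,K\psi)$ is $-2\int dp\,th_s^2$. Replacing $h_s$ by $h$ costs at most $Cs\int dp\,|p|^{-5/2}=O(s)$. The term $\delta t_*^2$ is integrable and gives a contribution linear in $\delta$. In the rest of Eq.~\eqref{texp}, replacing $h(p)$ by $h(0)$ costs $O(m^2)$. Finally,
\[
\int_{|p|>C_0m}dp\,|p|^{-3}=\pi^{-2}\ln(1/m)+O(1).
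\]
Including the smooth change in $Y^{-1}$ and using Eq.~\eqref{f}, we arrive at
\begin{equation}\label{multi}
\beta=a_*(s-2k^2\Delta_2^2)\ln\frac1m-a_1\Delta_1-a_2\Delta_2+O(\Delta_1^2+m^2),
\end{equation}
with $a_*=8h(0)^2/(\pi^2\kappa)>0$ and $a_1>0$. Taking $s=F$ proves Eq.~\eqref{eos}, with $\rho=a_1/a_*$ and $\tau=a_2/a_1$. The sign of $\tau$ is established next.

On the boundary, $F=0$ for $\Delta_2<0$, whereas $F=k^2\Delta_2^2+O(\Delta_2^3)$ for $\Delta_2>0$. Therefore
\begin{equation}\label{shape}
b(\ve_c+\Delta)=b_*-\tau\Delta-\nu_\pm\frac{k^2}\rho\Delta^2\ln\frac1{|\Delta|}+O(\Delta^2),\qquad\nu_-=2,\quad\nu_+=1,
\end{equation}
where $\pm$ is the sign of $\Delta$. Concavity gives $-\tau\le b'(0)<0$, so $\tau>0$. The first-order and continuous lines thus share a tangent, and their singular terms are in the exact ratio 2.

The same amplitude $\rho$ governs two further laws. As $\Delta\downarrow0$,
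\begin{equation}\label{lat}
F(b_*+\Delta,\ve_c)\sim\frac{2\rho\Delta}{\ln(1/\Delta)},\qquad\rho_1\big|_{\ve_2=\ve_c-\Delta}\sim\frac\rho{\ln(1/\Delta)}.
\end{equation}
The first follows from Eq.~\eqref{eos} and is the lattice form of Gridnev's law. The second describes how the density jump disappears.

To prove it, note that Eqs.~\eqref{reg} and \eqref{h} hold uniformly along the first-order line. The vector $\psi$, and hence $a_1$ and $h(0)$, converge to their multi-critical values. Since $t\le C/|p|$, the first three terms of Eq.~\eqref{a0} stay bounded. In the last term $t=1/(\gamma(0,p)+|\delta|)$, so Eq.~\eqref{gam} gives $a_0\sim a_*\ln(1/\Delta)$, as required.

\section{Finite-size scaling}

Table~\ref{tab} lists the behaviour of finite chains at each transition. Contact numbers are sampled with the Boltzmann weight, and they converge in law together with all their moments. The limiting variables $U_1$, $U_2$ and $U_3$ have the densities
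\[
1\ \text{ on }[0,1],\qquad\tfrac32\sqrt{1-y}\ \text{ on }[0,1],\qquad\tfrac{\sqrt\pi}2\operatorname{erfc}(y/2)\ \text{ on }[0,\infty).
\]
Finite-size limits for a single pinned renewal process were studied by Sohier\cite{sohier}.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Transition & $Z_N\sim$ & Limit law\\
\hline
Unbound/three-bound & $CN$ & $(n_1,n_2)/N\to(\rho_1,\rho_2)U_1$\\
Multi-critical point & $CN^{3/2}/\ln N$ & $(n_1,n_2)\ln N/N\to2\rho\,(1,\tau)U_2$\\
Unbound/two-bound, $0<\ve_1<b_*$ & $CN^{1/2}$ & $n_2/\sqrt N\to kU_3$\\
Two-bound/three-bound & $CN^{1/2}e^{fN}$ & $n_1/\sqrt N\to(a_1/a_0)U_3$\\
\hline
\end{tabular}
\caption{Asymptotics at the transitions. In the last row, $a_0$ and $a_1$ are the coefficients in Eq.~\eqref{second}.}\label{tab}
\end{table}

For $s>F$, let $\mathcal Z(s)=\sum_Nz^NZ_N$. Then $\mathcal Z=e^{-V(0)}\sum_xu(x)$, where $u=M^{-1}e_0$ and $e_0$ here sits at the origin of $\mathbb L^2$. Define
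\[
\eta=Y(0)\,[e_0+2Yu(0,\cdot)].
\]
The equation $M_2u=e_0+Wu$ reads $M_2u=J\eta/(2Y(0))$. Restricting $u$ to the plane $x_1=0$ gives $K\eta=e_0$. Summing $u$ over all sites with the formula for $M_2^{-1}$ gives
\begin{equation}\label{gf}
\mathcal Z(s)=\frac{e^{-V(0)}}{Y(0)(1-z)}\big[\hat\eta(0)+t(s,0)(X\eta)(0)\big],\qquad\eta=K^{-1}e_0 .
\end{equation}

We invert this using the continuity theorem\cite{feller}: if the Laplace transforms of positive measures converge for all large arguments, the measures converge vaguely to the measure with the limiting transform. Suppose that, with couplings depending on $N$, $\mathcal Z(\sigma/N)/(Nc_N)$ tends to the transform of a continuous function $\Phi$. Since $Z_n$ is non-decreasing in $n$, we can squeeze $Z_N$ between its averages over short intervals of $n/N$ on either side of 1. Thus $Z_N/c_N\to\Phi(1)$.

Ratios of such partition functions are moment generating functions of the contact numbers. Their convergence for all non-negative arguments implies convergence in law and of moments.

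As the parameters approach a point with $\beta=s=0$ from the side $\beta>0$, the vector $\chi=\beta\eta$ tends to $\psi(0)\psi$ in $\ell^2$. If $s\ge2f(\ve_2)$, Eq.~\eqref{reg} allows dominated convergence and gives
\begin{equation}\label{lim}
(X\chi)(0)\to\psi(0)h(0)>0,\qquad\hat\chi(0)=O(s^{-1/4}).
\end{equation}

\emph{Unbound/three-bound line.} Take $\Delta_i=\theta_i/N$ with $\theta_i\ge0$, and $s=\sigma/N$. As $t$ is bounded, Eq.~\eqref{pt} at $q=0$ and dominated convergence show that $\hat\chi(0)$ converges too. Its limit is at least $\psi(0)^2$, because $\chi\ge0$. With $\theta=\rho_1\theta_1+\rho_2\theta_2$, Eqs.~\eqref{first} and \eqref{gf} give
\[
N^{-2}\mathcal Z(\sigma/N)\to\frac C{\sigma(\sigma-\theta)},\qquad\text{hence}\qquad \frac{Z_N}N\to C\int_0^1e^{\theta y}dy .
\]
This proves the first row.

\emph{Multi-critical point.} We treat the whole critical window,
\[
\sqrt N\Delta_2\to x,\qquad\frac{2N}{\ln N}\,\rho(\Delta_1+\tau\Delta_2)\to y .
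\]
For $s=\sigma/N$ with $\sigma$ large, $t(s,0)\sim\sqrt N/[\kappa(\sqrt\sigma-kx)]$. By Eq.~\eqref{lim}, the second term of Eq.~\eqref{gf} dominates. Equation~\eqref{multi} then gives
\[
\frac{\ln N}{N^{5/2}}\,\mathcal Z(\sigma/N)\to\frac C{\sigma(\sqrt\sigma-kx)(\sigma-2k^2x^2-y)} .
\]
The function $\Psi_\theta(r)=\int_0^\infty e^{\theta\xi}\operatorname{erfc}(\xi/2\sqrt r)\,d\xi$ has Laplace transform $1/[\sigma(\sqrt\sigma-\theta)]$. We obtain the finite-size scaling function
\begin{equation}
\frac{\ln N}{N^{3/2}}\,Z_N\to C\int_0^1e^{(2k^2x^2+y)r}\,\Psi_{kx}(1-r)\,dr .
\end{equation}
The choice $\Delta_i=\theta_i\ln N/N$ corresponds to $x=0$ and $y=2\rho(\theta_1+\tau\theta_2)$. As $\Psi_0(r)=2\sqrt{r/\pi}$, this proves the second row.

\emph{Unbound/two-bound line.} Take $\Delta_2=\theta/\sqrt N$. Now $K$ has an invertible limit, so Eq.~\eqref{reg} applies to $\eta$ itself. Thus $(X\eta)(0)$ has a positive limit and $\hat\eta(0)=O(s^{-1/4})$. The expression for $t(s,0)$ above gives $Z_N/\sqrt N\to C\Psi_{k\theta}(1)$, which proves the third row.

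\emph{Two-bound/three-bound line.} Take $\Delta_1=\theta/\sqrt N$ and $s=f+\sigma/N$. Again $\chi\to\psi(0)\psi$. Here $X$ has a bounded kernel and $t\le C/p^2$. So $\hat\chi(0)$ and $(X\chi)(0)$ converge, the latter to a positive limit.

Both $\hat\eta(0)$ and $(X\eta)(0)$ are series in $ze^f$ with non-negative coefficients. Place the $n$th coefficient, divided by $\sqrt N$, at the point $n/N$. By Eq.~\eqref{second}, the resulting measures converge to multiples of the atomless measure with transform $1/(\sqrt\sigma-a_1\theta/a_0)$.

The $n$th coefficients of $1/(1-z)$ and $t(s,0)/(1-z)$, multiplied by $e^{-fn}$, tend to zero and to a positive constant respectively. The second limit is the renewal theorem. The convolution in Eq.~\eqref{gf} therefore selects the mass of $[0,1]$, giving $e^{-fN}Z_N/\sqrt N\to C\Psi_{a_1\theta/a_0}(1)$. This proves the last row.

\section{Comparison with the flatPERM data}

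Our results confirm the three phases found in Ref.~\onlinecite{bf}, and the contact exponent $1/2$ on both continuous lines. They differ from its conclusions in four respects.

First, the transition at $\ve_2=0$ was placed at $\ve_1=\ve_c$, with the {\bf B} chains binding independently. Equation~\eqref{bb} shows that the triplex forms strictly earlier. Our argument gives no useful estimate of the gap, which may be very small.

Second, the exponents in $\br{n_i}\sim N^{\phi_i}$ were estimated as $\phi_1=1/2$ and possibly $\phi_2=1/4$ at $\ve_2=0$, and as about $0.68$ at $\ve_2=0.7$. Weak first-order behaviour was mentioned as an alternative, and it is the correct one. Table~\ref{tab} gives $\br{n_i}\sim\rho_iN/2$, so $\phi_1=\phi_2=1$ on the whole line. At the multi-critical point, $\br{n_1}\sim\frac45\rho N/\ln N$.

Third, bubbles were argued to keep the two-bound/three-bound line above $\ve_c/2$. Equation~\eqref{reent} shows the opposite at large $\ve_2$.

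Fourth, $\ln Z_N$ at the Efimov point $(\ve_c,\ve_c)$ was fitted with terms in $\ln N$ and $N^{1/2}$. By Eq.~\eqref{bb} this point is inside the three-bound phase, where
\begin{equation}\label{inside}
\ln Z_N=FN+\text{const}+O(e^{-cN}).
\end{equation}
To see this, note that $K$, and hence $M$, is invertible for $s\ne F$ close to $F$. So $e^F$ is an isolated eigenvalue of $T$ on symmetric functions, and it is simple by positivity. Since $T(x,x)\ge1/36$, the value $-e^F$ is not in the spectrum. Thus $e^{-FN}T^Ne_0$ converges exponentially fast in $\ell^2$ to a positive eigenvector. It is supported within a distance $CN$ of the origin, so the eigenvector decays exponentially. Summing over sites gives Eq.~\eqref{inside}.

\section{Discussion}

We have determined the nature of every transition of the three-stranded model, together with its finite-size laws. The triplex melts discontinuously into free chains but continuously into a duplex and a free chain. At the point where these lines meet, one amplitude $\rho$ controls the singular shape of the boundary, the vanishing of the density jump, the free energy and the contact numbers.

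Some questions remain. We have no closed form for $b_*$, estimated in Ref.~\onlinecite{bf} as $0.71(5)$, and we have not shown that $b$ has only one minimum. The excited states of the Efimov tower do not affect the phase diagram and were not studied here. The ratio 2 in Eq.~\eqref{shape} comes only from the small-momentum form of the pair amplitude. We therefore expect it for other short-range three-body systems in three dimensions, although our proof covers only this model.

\end{document}
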